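# Scattering by a periodic array of subwavelength holes: surface bound states, total transmission and critical thickness for the full Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spoof surface plasmons and extraordinary transmission for the three-dimensional Maxwell equations with a doubly periodic perfect conductor. In the first configuration, the conductor is an arbitrary Lipschitz structure. We prove that it carries a surface bound state below the light line at every nonzero Bloch vector, except possibly when it is translation invariant along that vector. Thus only the flat mirror has no surface waves. The number of bound states has a topological lower bound, which is attained for long waves by textured half-spaces and perforated slabs. In the second configuration, the conductor is a slab with holes of size $\varepsilon\ll1$, in which no waveguide mode propagates. For every lattice and every simply connected hole shape, we prove that the transmission is exactly 100% at a wavenumber whose distance from the first Rayleigh anomaly is of order $\varepsilon^6$. Under a coupling condition, verified for circular and square holes, we also find the sharp thickness at which total transmission disappears, and the peak transmittance beyond it.

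## 1 Introduction

Two phenomena have driven much of the research on perforated metals. The first is extraordinary transmission: an array of small holes can pass far more light than Bethe's theory [2] predicts for isolated holes [9]. The second is the spoof surface plasmon: a perfect conductor, which binds no wave when flat, guides surface waves once it is patterned [24]. Both concern two-dimensional arrays and the vector Maxwell equations. In this paper we prove both in that setting.

The rigorous theory has so far been mostly scalar. Lin and Zhang analyzed periodic slits in [18, 19]. In [19], our starting point, they obtained surface bound states for dense arrays of slits and total transmission in the homogenization limit. Fano resonances of slits are treated in [17], acoustic holes in [21], and scalar guided waves on gratings in [4, 20]. For Maxwell's equations there are results on the resonances of a single annular gap [16], on dielectric metasurfaces [1], and on trapped modes in closed waveguides [3, 5].

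For hole arrays, the physics literature uses dipole or few-mode approximations and numerical computation. In this way, total transmission through arbitrarily small holes was predicted in [12, 15], surface modes were computed in [13], and the merging of two transmission peaks in thick films was described in [22]. See also the review [11]. We know of no previous proof for the full equations.

We now formulate the problem. Write $x=(x',x_3)$ and $E=(E',E_3)$. Let $\Lambda\subset\mathbf R^2$ be a lattice with cell area $A$, reciprocal lattice $\Lambda^*$, and Brillouin zone
$$\mathcal B=\{\kappa:\ |\kappa|\le|\kappa+n|\ \text{for all } n\in\Lambda^*\}.$$
The conductor is a nonempty closed $\Lambda$-periodic set $\Sigma\subset\mathbf R^3$, whose complement $\Omega$ is a connected Lipschitz domain. The electric field is locally in $H(\operatorname{curl})$ and satisfies
$$\operatorname{curl}\operatorname{curl}E=k^2E\ \text{ in }\Omega,\qquad \nu\times E=0\ \text{ on }\partial\Omega,\qquad E(x'+l,x_3)=e^{i\kappa\cdot l}E(x)\ \ (l\in\Lambda).\tag{1.1}$$
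We extend fields by zero to $\Sigma$. Two geometries are considered.

- **(G1) Arbitrary structure.** For some $z_0>0$, the set $\{x_3\ge z_0\}$ lies in $\Omega$, and $\{x_3\le -z_0\}$ lies either in $\Sigma$ or in $\Omega$. We set $n_\infty=1$ or $n_\infty=2$, respectively.
- **(G2) Slab with small holes.** Here $\Sigma=\{|x_3|\le h/2,\ x'\notin\varepsilon D+\Lambda\}$, where $D$ is a bounded simply connected Lipschitz domain, $\varepsilon\ll1$, and $h=\varepsilon\ell$.

A *surface bound state* at $\kappa\in\mathcal B$ is a nonzero solution of (1.1) with $0<k<|\kappa|$ that is square integrable over a period cell. By Fourier expansion, it decays exponentially in $|x_3|$.

For scattering in (G2), fix $s\in\mathbf R^2$ with $|s|=\sin\theta<1$, where $\theta$ is the angle of incidence. Set
$$\kappa=ks,\qquad \xi_n=\kappa+n,\qquad \gamma_0=-ik\cos\theta,\qquad \gamma_n=\sqrt{|\xi_n|^2-k^2}\quad(n\in\Lambda^*\setminus\{0\}).$$
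For $n\ne0$, the function $|ks+n|-k$ decreases strictly and has one positive zero $k_n(s)$. The first Rayleigh anomaly is $k_R=\min_n k_n(s)$, and $\mathcal N=\{n:k_n(s)=k_R\}$ is the set of grazing orders. We work with $0<k<k_R$, so only the order $n=0$ propagates. Above the slab, the field is an incident plane wave plus an outgoing series
$$\sum_n\big(a_n,\ i\xi_n\cdot a_n/\gamma_n\big)\,e^{i\xi_n\cdot x'-\gamma_n(x_3-h/2)},\qquad a_n\in\mathbf C^2.\tag{1.2}$$
The mirror image of (1.2) is the outgoing condition below the slab.

A plane wave with tangential amplitude $a$ carries a vertical energy flux proportional to $|\alpha|^2$, where
$$\alpha=\mathcal Y^{1/2}a,\qquad \mathcal Y=\cos\theta\, I+\frac{ss^T}{\cos\theta}.$$
The $2\times2$ reflection and transmission matrices $R$ and $T$ act on these normalized amplitudes. *Total transmission* means that $R\alpha=0$, and hence $|T\alpha|=|\alpha|$, for some polarization $\alpha\neq0$.

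Our results are as follows.

**(i)** In (G1), a surface bound state exists at every $\kappa\in\mathcal B\setminus\{0\}$ along which the structure is not translation invariant. A connected perforated slab has at least two, and exactly two when $|\kappa|$ is small (Theorems 3.3 and 3.5). No smallness or symmetry of the structure is assumed.

**(ii)** In (G2), total transmission occurs exactly, for every sufficiently small $\varepsilon>0$, at a wavenumber $k_R-c\,\varepsilon^6+o(\varepsilon^6)$ with an explicit $c>0$ (Theorem 4.1). The lattice and the shape $D$ are arbitrary. At normal incidence this holds for every $\ell$. At almost every oblique incidence it holds for all $\ell$ outside a discrete set. The mean field on the apertures is enhanced by the factor $A/(\varepsilon^2|D|)$.

**(iii)** Let $\mu_1^2$ be the first positive Neumann eigenvalue of $D$. Total transmission persists up to a critical thickness
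$$h_c=\frac{3}{\mu_1}\,\varepsilon\ln\frac1\varepsilon+c'\varepsilon$$
with an explicit $c'$. For $h\ge h_c$, the largest transmittance below $k_R$ is $\operatorname{sech}^2\big(\mu_1(h-h_c)/\varepsilon\big)+o(1)$ (Theorem 4.3). This is proved for almost every incidence, and for normal incidence on arrays with square symmetry, under a coupling condition satisfied by discs and squares.

Several tools come from earlier work. The trial field in (i) is modeled on the TEM wave of a transmission line. Cutting off a threshold field and then perturbing it is the method of Goldstone and Jaffe [14], and gradient corrections of Maxwell trial fields are used in [3]. The even–odd decomposition with mode matching follows [16]. The use of symmetry and energy conservation to obtain exact zeros of reflection appears in [6, 25].

Section 2 reduces the scattering problem to a finite system. Sections 3 and 4 treat (G1) and (G2), respectively, and Section 3 can be read independently. Section 5 contains concluding remarks.

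## 2 Aperture equations and the solution to the scattering problem

### 2.1 Function spaces and the aperture formulation

Consider (G2), and put $y=x'/\varepsilon$ and $\omega=\varepsilon k$. We write $\hat f(\eta)=\int f e^{-i\eta\cdot y}dy$, and $\langle\cdot,\cdot\rangle$ denotes the pairing that extends integration over $D$. Hermitian forms are identified with their quadratic forms and with the associated operators.

Let $\tilde H^\sigma$ be the space of elements of $H^\sigma(\mathbf R^2)$ supported in $\bar D$. Then $C_c^\infty(D)$ is dense in $\tilde H^\sigma$, and $\tilde H^{-1/2}$ is dual to $H^{1/2}(D)$ [23, Ch. 3]. Define
$$X=\{u\in(\tilde H^{-1/2})^2:\operatorname{curl}u\in\tilde H^{-1/2}\},\qquad W=\{w\in\tilde H^{-1/2}:\langle w,1\rangle=0\}.$$
Since $D$ is Lipschitz and simply connected, the sequence
$$0\to\tilde H^{\sigma+1}\xrightarrow{\ \nabla\ }(\tilde H^\sigma)^2\xrightarrow{\operatorname{curl}}\tilde H^{\sigma-1}\xrightarrow{\langle\cdot,1\rangle}\mathbf C\to0$$
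is exact for every real $\sigma$ [8]. The case $\sigma=1/2$ gives a bounded right inverse $\mathcal E:W\to(\tilde H^{1/2})^2$ of curl. The case $\sigma=-1/2$ then shows that every $u\in X$ has a unique representation
$$u=\mathcal Ew-i\omega^{-1}\nabla\phi,\qquad (w,\phi)\in W\times\tilde H^{1/2}.\tag{2.1}$$
**We always measure $u$ by the norm of $(w,\phi)$.** This is the usual low-frequency rescaling of computational electromagnetics. Note that
$$\hat u(\varepsilon\xi)=\widehat{\mathcal Ew}(\varepsilon\xi)+k^{-1}\xi\,\hat\phi(\varepsilon\xi).\tag{2.2}$$

Let $(\mu_j^2,\psi_j)_{j\ge1}$ be the nonconstant Neumann eigenpairs of $-\Delta$ in $D$, and $(\lambda_j^2,\varphi_j)_{j\ge1}$ the Dirichlet eigenpairs. They are ordered increasingly, with real orthonormal eigenfunctions. One has $0<\mu_1<\lambda_1$ [10]. By interpolation,
$$\|w\|_W^2\simeq\sum_j\mu_j^{-1}|\langle w,\psi_j\rangle|^2,\qquad \|\phi\|^2_{\tilde H^{1/2}}\simeq\sum_j\lambda_j|\langle\phi,\varphi_j\rangle|^2.\tag{2.3}$$
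Assume $\omega<\mu_1$ and set
$$\tilde\mu_j=\sqrt{\mu_j^2-\omega^2},\qquad\tilde\lambda_j=\sqrt{\lambda_j^2-\omega^2},\qquad\tau^+(z)=\tanh\frac{z\ell}2,\qquad\tau^-(z)=\coth\frac{z\ell}2.$$
The hole is described by the forms
$$b^\pm(u)=\sum_j\frac{\tilde\mu_j\tau^\pm(\tilde\mu_j)}{\mu_j^2}|\langle w,\psi_j\rangle|^2-\sum_j\frac{\tau^\pm(\tilde\lambda_j)}{\tilde\lambda_j}\Big|\lambda_j\langle\phi,\varphi_j\rangle+\frac{i\omega}{\lambda_j}\langle\mathcal Ew,\nabla\varphi_j\rangle\Big|^2,\tag{2.4}$$
which are bounded by (2.3) and Bessel's inequality. The half-space is described by the matrices $Y_n=\gamma_nI-\xi_n\xi_n^T/\gamma_n$. The matrix $Y_n$ acts as $-k^2/\gamma_n$ along $\xi_n$ and as $\gamma_n$ across it. In particular $Y_0=-ik\mathcal Y$.

We split the field into parts with $E'$ even ($+$) or odd ($-$) in $x_3$. For each part, let $\alpha$ and $\beta$ be the normalized incoming and outgoing amplitudes above the slab, and let $u(y)=E'(\varepsilon y,h/2)$ on the reference aperture.

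**Lemma 2.1.** *The even and odd problems are equivalent to finding $u\in X$ such that, for all $v\in X$,*
$$\frac{\varepsilon^3}{A}\sum_nY_n\hat u(\varepsilon\xi_n)\cdot\overline{\hat v(\varepsilon\xi_n)}+b^\pm(u,v)=-2i\omega\,\mathcal Y^{1/2}\alpha\cdot\overline{\hat v(\varepsilon\kappa)}.\tag{2.5}$$
*Every solution satisfies $\alpha+\beta=\varepsilon^2A^{-1}\mathcal Y^{1/2}\hat u(\varepsilon\kappa)$ and $|\beta|=|\alpha|$.*

**Proof.** The tangential trace of a solution on $\{x_3=h/2\}$ is locally in $H^{-1/2}(\operatorname{curl})$ and is supported in the apertures. Hence $u\in X$.

Conversely, let $u\in X$. The Fourier coefficients of the corresponding trace are $e_n=\varepsilon^2A^{-1}\hat u(\varepsilon\xi_n)$. Through (1.2) they determine a field above the slab, locally in $H(\operatorname{curl})$. Its rotated tangential curl $\mathbf h=\nabla'E_3-\partial_3E'$ has coefficients $Y_ne_n$ for $n\neq0$, and $Y_0(e_0-2\mathcal Y^{-1/2}\alpha)$ for $n=0$.

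In the rescaled hole $D\times(-\ell/2,\ell/2)$, both $\mathcal Ew$ and $\phi$ have $H^1$ liftings that vanish on the wall. So $u$ has an $H(\operatorname{curl})$ lifting of either parity. The Maxwell eigenvalues of this cylinder are at least $\mu_1^2$ [7]. Therefore $u$ determines a unique field in the hole, and this field depends continuously on $u$.

Separation of variables gives the following values on the upper aperture, in the rescaled variables:
$$-\mathbf h=\tilde\mu_j\tau^\pm(\tilde\mu_j)\,u\ \text{ if }u=\nabla^\perp\psi_j,\qquad -\mathbf h=-\omega^2\tilde\lambda_j^{-1}\tau^\pm(\tilde\lambda_j)\,u\ \text{ if }u=\nabla\varphi_j.$$
These modes form an orthogonal basis of $H_0(\operatorname{curl},D)$, which is dense in $X$ by (2.1). Hence $-\langle\mathbf h,\bar v\rangle=b^\pm(u,v)$ for all $u,v\in X$.

The field assembled from these pieces solves (1.1) if and only if $\mathbf h$ is continuous across the apertures. This condition is (2.5). The formula for $\alpha+\beta$ is the formula for $e_0$. Finally, the imaginary part of (2.5) with $v=u$ reads $|\alpha+\beta|^2=2\operatorname{Re}\,\alpha\cdot\overline{(\alpha+\beta)}$, which is $|\beta|=|\alpha|$. $\square$

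Whenever the two problems are solvable for all $\alpha$, we may therefore write $\beta=r^\pm\alpha$ with unitary matrices $r^\pm$. By superposition,
$$R=\tfrac12(r^++r^-),\qquad T=\tfrac12(r^+-r^-).\tag{2.6}$$

### 2.2 Asymptotics of the aperture operators

We isolate the radiating term of (2.5) and the terms that are singular at $k_R$. Put
$$\gamma=\sqrt{k_R^2-k^2},\qquad t=\frac{A\gamma}{\varepsilon^3k_R^2},\qquad\delta=\frac{\varepsilon^3k}{A},\tag{2.7}$$
and define $L_0:X\to\mathbf C^2$ and $L_1:X\to\mathbf C^{\mathcal N}$ by
$$L_0u=\mathcal Y^{1/2}\hat u(\varepsilon\kappa),\qquad (L_1u)_n=\Big(\frac{\gamma}{\gamma_n}\Big)^{1/2}\frac{k}{k_R}\,\frac{\xi_n}{|\xi_n|}\cdot\hat u(\varepsilon\xi_n).$$
Then (2.5) becomes
$$\big(B^\pm-t^{-1}L_1^*L_1-i\delta L_0^*L_0\big)u=-2i\omega L_0^*\alpha,\tag{2.8}$$
with the Hermitian forms
$$B^\pm(u)=S_\varepsilon(w)-S_\varepsilon(\omega\mathcal Ew-i\nabla\phi)+b^\pm(u)+\frac{\varepsilon^3}A\sum_{n\in\mathcal N}\gamma_n\Big|\frac{\xi_n}{|\xi_n|}\times\widehat{\mathcal Ew}(\varepsilon\xi_n)\Big|^2,\tag{2.9}$$
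$$S_\varepsilon(f)=\frac\varepsilon A\sum_{n\notin\mathcal N\cup\{0\}}\frac{|\hat f(\varepsilon\xi_n)|^2}{\gamma_n}.$$

To describe the limit, let $S(f)=(2\pi)^{-2}\int|\hat f(\eta)|^2|\eta|^{-1}d\eta$ and
$$\mathfrak m^\pm_\ell(w)=S(w)+\sum_j\frac{\tau^\pm(\mu_j)}{\mu_j}|\langle w,\psi_j\rangle|^2,\qquad\mathfrak p^\pm_\ell(\phi)=S(\nabla\phi)+\sum_j\lambda_j\tau^\pm(\lambda_j)|\langle\phi,\varphi_j\rangle|^2.$$
We also allow $\ell=\infty$, where $\tau^\pm=1$, and $\ell=0$ for the sign $+$, where $\tau^+=0$. These forms are bounded, and their first terms are coercive on $W$ and $\tilde H^{1/2}$, respectively. Introduce the moments
$$\mathbf m(w)=\int_D\mathcal Ew=\big(\langle w,y_2\rangle,-\langle w,y_1\rangle\big),\qquad p(\phi)=\int_D\phi.$$
For $n\in\mathcal N$, let $d_n=s+n/k_R$, which is a unit vector, and let $c_n=(1-s\cdot d_n)^{-1/4}$.

**Lemma 2.2.** *The operators $B^\pm,L_0,L_1$ are norm continuous in $k$. Let $\varepsilon\to0$ and $\ell\to\ell_*\in(0,\infty]$. Then, in operator norm and uniformly for $0<k<k_R$,*
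$$B^\pm\to\mathfrak m^\pm_{\ell_*}\oplus(-\mathfrak p^\pm_{\ell_*}),\qquad L_0\to\mathcal Y^{1/2}(\mathbf m+sp).$$
*In particular, $(B^\pm)^{-1}$ exists and is uniformly bounded. The operator $L_1$ is uniformly bounded, and its components tend to $c_n(d_n\cdot\mathbf m+p)$ if also $k\to k_R$.*

**Proof.** We first show that
$$|S_\varepsilon(f)-S(f)|\le C\varepsilon|\ln\varepsilon|\,\|f\|^2_{\tilde H^{-1/2}}.\tag{2.10}$$
Let $f^*(\eta)=\sup_{|\eta'-\eta|\le1}(|\hat f|+|\nabla\hat f|)(\eta')$. Since $f=\chi f$ for a fixed $\chi\in C_c^\infty$, we have $f^*\le\Psi*|\hat f|$ for a fixed rapidly decreasing $\Psi$. Consequently
$$\sup_{|\eta|\le1}f^*(\eta)^2+\int\frac{f^*(\eta)^2}{1+|\eta|}\,d\eta\le C\|f\|^2_{\tilde H^{-1/2}}.$$

The cells $\varepsilon(\xi_n+\mathcal B)$ tile the plane and have area $4\pi^2\varepsilon^2/A$. For $n\notin\mathcal N\cup\{0\}$ we have $\gamma_n\ge c(1+|n|)$ and $|\gamma_n-|\xi_n||\le k_R$, uniformly in $k$. Hence, for $\eta$ in the $n$-th cell,
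$$\left|\frac{|\hat f(\varepsilon\xi_n)|^2}{\varepsilon\gamma_n}-\frac{|\hat f(\eta)|^2}{|\eta|}\right|\le Cf^*(\eta)^2\left(\frac{\varepsilon}{|\eta|}+\frac{\varepsilon}{|\eta|(|\eta|+\varepsilon)}\right).$$
The omitted cells lie in $\{|\eta|\le C\varepsilon\}$ and contribute $O(\varepsilon)\|f\|^2$ to $S(f)$. Integration gives (2.10).

The last term of (2.9) is $O(\varepsilon^3)$. In (2.4), the differences $\tilde\mu_j-\mu_j$ and $\tilde\lambda_j-\lambda_j$ are $O(\omega^2)$, the factors $\tau^\pm$ converge uniformly in $j$, and the terms containing $\mathcal Ew$ are $O(\omega)$. Together with (2.3) and (2.10), this proves the convergence of $B^\pm$.

The assertions on $L_0$ and $L_1$ follow from (2.2) and from $\gamma_n^2/\gamma^2\to1-s\cdot d_n$ as $k\to k_R$. For continuity in $k$, note that multiplication by $e^{-i\varepsilon ks\cdot y}$ is norm continuous on $\tilde H^{-1/2}$, and that $\gamma_n(k')/\gamma_n(k)\to1$ uniformly in $n$ as $k'\to k$. $\square$

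The magnetic and electric polarizabilities of the hole are the real symmetric matrices $M^\pm_\ell=\mathbf m(\mathfrak m_\ell^\pm)^{-1}\mathbf m^*$ and the numbers $P^\pm_\ell=p(\mathfrak p_\ell^\pm)^{-1}p^*$. Omitting indices,
$$d\cdot Md=\max_{w\ne0}\frac{|d\cdot\mathbf m(w)|^2}{\mathfrak m(w)}\quad(d\in\mathbf R^2),\qquad P=\max_{\phi\ne0}\frac{|p(\phi)|^2}{\mathfrak p(\phi)}>0.\tag{2.11}$$
They enter the problem with opposite signs. The next lemma shows that the magnetic one always dominates.

**Lemma 2.3.** *For every $D$ and every admissible $\ell$, one has $M_\ell^\pm>P_\ell^\pm I$. For $0<\ell<\infty$, one also has $M^+_\ell>M^-_\ell$.*

**Proof.** Let $|d|=1$, $d^\perp=(-d_2,d_1)$ and $\partial=d^\perp\cdot\nabla$. We claim that, for $\phi\in\tilde H^{1/2}$,
$$\sum_j\frac{\tau^\pm(\mu_j)}{\mu_j}|\langle\partial\phi,\psi_j\rangle|^2\le\sum_j\lambda_j\tau^\pm(\lambda_j)|\langle\phi,\varphi_j\rangle|^2.\tag{2.12}$$
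By density and passage to the limit, it suffices to take $0<\ell<\infty$ and a real finite sum $\phi=\sum f_j\varphi_j$. Let $\psi=\sum g_j\psi_j$ be another real finite sum. For the sign $+$, define on $D\times(0,\ell/2)$
$$U=\sum_j f_j\varphi_j\frac{\cosh\lambda_jz}{\cosh(\lambda_j\ell/2)},\qquad V=\sum_j g_j\psi_j\frac{\sinh\mu_jz}{\sinh(\mu_j\ell/2)}.$$
For the sign $-$, interchange $\cosh$ and $\sinh$. In both cases $U$ vanishes on the wall, and one of $U,V$ vanishes at $z=0$. Therefore
$$\int_D\psi\,\partial\phi=\int_{D\times(0,\ell/2)}(V_z\,\partial U-U_z\,\partial V)\le\|\nabla U\|\,\|\nabla V\|.$$
Here $\|\nabla U\|^2=\sum\lambda_j\tau^\pm(\lambda_j)f_j^2$ and $\|\nabla V\|^2=\sum\mu_jg_j^2/\tau^\pm(\mu_j)$. Optimizing over the $g_j$ proves (2.12).

Let $\phi$ be a maximizer in (2.11), and put $w=-\partial\phi\in W$. Then $d\cdot\mathbf m(w)=\langle w,d^\perp\cdot y\rangle=p(\phi)$. Also $S(w)<S(\nabla\phi)$, because $|d^\perp\cdot\eta|<|\eta|$ almost everywhere. With (2.12) this gives $\mathfrak m(w)<\mathfrak p(\phi)$, and hence $d\cdot Md>P$.

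For the second assertion, $\tau^+<\tau^-$ implies $\mathfrak m^+_\ell(w)<\mathfrak m^-_\ell(w)$ for $w\neq0$. Apply this to a maximizer for $d\cdot M^-_\ell d$. $\square$

### 2.3 The solution to the scattering problem

For either parity, define the matrices
$$G_{ab}=L_aB^{-1}L_b^*\quad(a,b\in\{0,1\}),\qquad F=(I-i\delta G_{00})^{-1},\qquad Z=tI-G_{11}-i\delta G_{10}FG_{01}.$$
They satisfy $G_{ab}^*=G_{ba}$ and $F+F^*=2FF^*$. Hence
$$Z^*-Z=2i\delta\,G_{10}FF^*G_{01},\tag{2.13}$$
so the eigenvalues of $Z$ lie in the closed lower half-plane.

**Lemma 2.4.** *If $Z$ is invertible, then (2.8) has a unique solution, and*
$$r=I-2F-2i\delta FG_{01}Z^{-1}G_{10}F,\qquad\det r=\frac{\det F}{\overline{\det F}}\cdot\frac{\overline{\det Z}}{\det Z}.\tag{2.14}$$

**Proof.** Set $\mathbf b=\varepsilon^2(At)^{-1}L_1u$. Equation (2.8) says that
$$\varepsilon^2A^{-1}u=B^{-1}\big(L_1^*\mathbf b+i\delta L_0^*(\beta-\alpha)\big).$$
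Applying $L_0$ and $L_1$ gives the equivalent system
$$\alpha+\beta=G_{01}\mathbf b+i\delta G_{00}(\beta-\alpha),\qquad t\mathbf b=G_{11}\mathbf b+i\delta G_{10}(\beta-\alpha).$$
Thus $\beta-\alpha=F(G_{01}\mathbf b-2\alpha)$ and $Z\mathbf b=-2i\delta G_{10}F\alpha$, which proves the first formula. Since $I-2F=-F(F^*)^{-1}$, it can be written as
$$r=-F\big[I+2i\delta G_{01}Z^{-1}G_{10}FF^*\big](F^*)^{-1}.$$
By Sylvester's determinant identity and (2.13), the bracket has determinant $\det(Z^{-1}Z^*)$. $\square$

If $t$ remains bounded as $\varepsilon\to0$, then $k\to k_R$. By Lemma 2.2, uniformly for bounded $t$,
$$G_{11}\to\mathbb G:=\big(c_nc_m(d_n\cdot Md_m-P)\big)_{n,m\in\mathcal N},\qquad G_{01}\to\mathbb K:=\big(c_n\mathcal Y^{1/2}(Md_n-Ps)\big)_{n\in\mathcal N},\tag{2.15}$$
where $M$ and $P$ are evaluated at $\ell_*$. We write $\mathbb G^\pm_\ell$ when the indices matter.

**Remark 2.1.** If $t$ stays a fixed distance away from the spectrum of $\mathbb G$, then $Z^{-1}$ is bounded and $r=-I+O(\varepsilon^3)$. When this holds for both parities, the transmittance has Bethe's order $O(\varepsilon^6)$. On the other hand, Lemma 2.3 shows that the diagonal entries of $\mathbb G$ are positive. So $\mathbb G$ always has a positive eigenvalue, and $t$ passes through it as $k$ increases to $k_R$.

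## 3 Geometry (G1): surface bound states

Let $\kappa\in\mathcal B\setminus\{0\}$, identified with $(\kappa,0)$. All integrals in this section are taken over one period cell, and $\Omega_z=\Omega\cap\{|x_3|<z\}$.

Let $J$ be the number of connected components of $\Sigma$ modulo $\Lambda$. It is finite because the boundary is Lipschitz. Let $J_\kappa$ be the number of those components that are invariant under some $l\in\Lambda$ with $e^{i\kappa\cdot l}\neq1$. A conducting substrate or a connected perforated slab is always counted in $J_\kappa$. Finally, let $N(\kappa)$ be the number of linearly independent surface bound states.

### 3.1 The spectrum below the light line

On quasi-periodic fields in $H_0(\operatorname{curl},\Omega)\cap H(\operatorname{div},\Omega)$, consider the closed forms
$$Q(E)=\|\operatorname{curl}E\|^2+\|\operatorname{div}E\|^2,\qquad Q_\kappa(E)=Q(E)-|\kappa|^2\|E\|^2.$$
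Let $\mathcal A_\kappa$ be the self-adjoint operator in $L^2$ associated with $Q$. For a bounded Lipschitz domain, $H_0(\operatorname{curl})\cap H(\operatorname{div})$ embeds compactly in $L^2$ [26]. By a partition of unity, the form domain embeds compactly in each $L^2(\Omega_z)$.

For quasi-periodic $\psi\in H^1_0(\Omega)$, extension by zero and Fourier expansion give
$$\|\nabla\psi\|^2\ge|\kappa|^2\|\psi\|^2+\|\partial_3\psi\|^2.\tag{3.1}$$
Hence $\Delta\psi=f$ has a unique such solution for each $f\in L^2$, and $\nabla\psi$ lies in the form domain. If $\psi\ne0$, then $\|\nabla\psi\|^2\le\|\Delta\psi\|\|\psi\|<|\kappa|^{-1}\|\Delta\psi\|\|\nabla\psi\|$. This and an integration by parts yield
$$Q_\kappa(\nabla\psi)>0\ \text{ if }\psi\ne0,\qquad Q_\kappa(E,\nabla\psi)=(\operatorname{div}E,\ \Delta\psi+|\kappa|^2\psi).\tag{3.2}$$

**Lemma 3.1.** *The spectrum of $\mathcal A_\kappa$ in $[0,|\kappa|^2)$ is discrete. Its eigenfields with eigenvalues $k^2\in(0,|\kappa|^2)$ are exactly the surface bound states. Its kernel has dimension $J-J_\kappa$.*

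**Proof.** Let $(E_j)$ be orthonormal with $Q(E_j)$ bounded. By compactness, $E_j\to0$ in $L^2(\Omega_{z_0+1})$. Take a smooth $\chi(x_3)\in[0,1]$ that vanishes for $|x_3|\le z_0$ and equals $1$ for $|x_3|\ge z_0+1$. Then
$$Q(E_j)\ge Q(\chi E_j)-o(1)=\|\nabla(\chi E_j)\|^2-o(1)\ge|\kappa|^2-o(1).$$
So there is no essential spectrum below $|\kappa|^2$.

Let $\mathcal A_\kappa E=k^2E$ with $k<|\kappa|$, and solve $\Delta\psi=\operatorname{div}E$. By (3.2),
$$Q_\kappa(\nabla\psi)=Q_\kappa(E,\nabla\psi)=(k^2-|\kappa|^2)\|\nabla\psi\|^2\le0.$$
Hence $\psi=0$, so $\operatorname{div}E=0$ and $E$ solves (1.1). Conversely, a surface bound state is divergence free and is therefore an eigenfield.

If $Q(E)=0$, the zero extension of $E$ is curl free in $\mathbf R^3$. Since $|\kappa+n|\ge|\kappa|>0$, Fourier expansion gives $E=\nabla\psi$ for a unique quasi-periodic $\psi\in H^1$. This function is harmonic in $\Omega$ and constant on each component of $\Sigma$. Quasi-periodicity forces the constant to vanish on the components counted in $J_\kappa$. On one representative of each remaining class it can be prescribed freely, and these $J-J_\kappa$ values determine $\psi$. $\square$

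### 3.2 Existence of surface bound states

Consider the periodic functions $v\in H^1_{\rm loc}(\mathbf R^3)$ that are harmonic in $\Omega$, are constant on each component of $\Sigma$, and have bounded gradient for $|x_3|\ge z_0$. Let $\mathcal F$ be the space of their gradients, that is, the periodic electrostatic fields of the structure.

**Lemma 3.2.** *One has $\dim\mathcal F=J+n_\infty-1$. The horizontal components of each $\mathbf F\in\mathcal F$ decay exponentially as $|x_3|\to\infty$. If $\kappa\cdot\mathbf F\equiv0$ for some nonzero $\mathbf F\in\mathcal F$, then $\Omega$ is invariant under all translations parallel to $\kappa$.*

**Proof.** In each of the $n_\infty$ ends of $\Omega$, Fourier expansion shows that $v$ is an affine function of $x_3$ up to exponentially small terms. By Green's identity, $v$ is determined by its $n_\infty$ slopes and its $J$ values on $\Sigma$.

These data can be prescribed freely. Choose a smooth periodic $v_0$ that realizes them and is affine for large $|x_3|$, so that $\Delta v_0$ has bounded support in the cell. Correct $v_0$ by the Lax–Milgram lemma in the space of periodic functions that vanish on $\Sigma$ and have gradient in $L^2$. This is possible by Poincaré's inequality on $\Omega_z$. Removing the constant functions gives the dimension.

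If $\kappa\cdot\nabla v\equiv0$, then $v$, and hence the support of $\nabla v$, is invariant along $\kappa$. By analyticity this support is $\bar\Omega$, whose interior is $\Omega$. $\square$

**Theorem 3.3.** *In (G1), let $\kappa\in\mathcal B\setminus\{0\}$, and suppose that $\Omega$ is not invariant under all translations parallel to $\kappa$. Then*
$$N(\kappa)\ \ge\ n_\infty-1+J_\kappa\ \ge\ 1.\tag{3.3}$$

**Proof.** Take a real $\chi\in C_c^\infty(\mathbf R)$ equal to $1$ on $[-1,1]$, and let $\chi_m=\chi(x_3/m)$ with $m>z_0$. For $\mathbf F\in\mathcal F$, put
$$E_m=\chi_me^{i\kappa\cdot x}\,\mathbf F.$$
This field lies in the form domain, since $\mathbf F$ is curl free in $\mathbf R^3$, vanishes on $\Sigma$, and is divergence free in $\Omega$.

With $\mathbf a=i\chi_m\kappa+\chi_m'e_3$, we have $|\operatorname{curl}E_m|=|\mathbf a\times\mathbf F|$ and $|\operatorname{div}E_m|=|\mathbf a\cdot\mathbf F|$. Lagrange's identity $|\mathbf a\times\mathbf F|^2=|\mathbf a|^2|\mathbf F|^2-|\bar{\mathbf a}\cdot\mathbf F|^2$ gives
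$$Q_\kappa(E_m)=\int\Big(|\chi_m'|^2|\mathbf F|^2+4\chi_m\chi_m'\operatorname{Re}\big(i(\kappa\cdot\mathbf F)\overline{\mathbf F}_3\big)\Big)=O(1/m).\tag{3.4}$$
The estimate holds because $\mathbf F$ is bounded at infinity and $\kappa\cdot\mathbf F$ decays exponentially. For the same reasons,
$$\operatorname{div}E_m\to f:=ie^{i\kappa\cdot x}\,\kappa\cdot\mathbf F\quad\text{in }L^2.$$

Let $\psi\in H_0^1(\Omega)$ be the quasi-periodic solution of $\Delta\psi=f$. By (3.2), $Q_\kappa(E_m,\nabla\psi)\to Q_\kappa(\nabla\psi)$. Together with (3.4), this gives
$$\lim_{m\to\infty}Q_\kappa(E_m-\nabla\psi)=-Q_\kappa(\nabla\psi).$$
If $\mathbf F\neq0$, then $f\ne0$ by Lemma 3.2, and the limit is strictly negative by (3.2).

The field $E_m-\nabla\psi$ depends linearly on $\mathbf F$, and $\mathcal F$ is finite dimensional. For large $m$, the form $Q_\kappa$ is therefore negative definite on a space of dimension $J+n_\infty-1$. By the min–max principle, $\mathcal A_\kappa$ has at least that many eigenvalues below $|\kappa|^2$. Exactly $J-J_\kappa$ of them are zero, which proves the first inequality in (3.3). For the second, note that if $n_\infty=1$, the substrate is counted in $J_\kappa$. $\square$

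**Corollary 3.4.** *A structure (G1) has no surface bound state at any $\kappa$ if and only if $\Omega$ is a half-space.*

**Proof.** If there is none, Theorem 3.3 shows that the connected set $\Omega$ is invariant under all horizontal translations. So it is a half-space. Conversely, in a half-space reflection gives $Q(E)=\|\nabla E\|^2\ge|\kappa|^2\|E\|^2$. $\square$

**Remark 3.1.** The exception in Theorem 3.3 cannot be removed. Suppose that $\Omega$ is invariant along $\kappa=|\kappa|e_1$, and that $\Lambda$ contains $l\neq0$ parallel to $\kappa$ with $|\kappa||l|\le\pi$. Each nontrivial eigenspace below $|\kappa|^2$ would contain a field $E=e^{ibx_1}\tilde E(x_2,x_3)$ with $b\in|\kappa|+2\pi\mathbf Z/|l|$. Since $\tilde E_1$ vanishes on the boundary, the terms of $Q(E)$ that are linear in $b$ cancel on integrating by parts. Thus $Q(E)\ge b^2\|E\|^2\ge|\kappa|^2\|E\|^2$, and so $N(\kappa)=0$.

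### 3.3 The exact count for long waves

**Theorem 3.5.** *Suppose that some component of $\Sigma$ is $\Lambda$-invariant. Then $N(\kappa)=n_\infty-1+J_\kappa$ for all sufficiently small $\kappa$ satisfying the hypothesis of Theorem 3.3.*

**Proof.** By Lemma 3.1, it suffices to show that $\mathcal A_\kappa$ has at most $\dim\mathcal F$ eigenvalues below $|\kappa|^2$. Suppose this fails along a sequence $\kappa\to0$. Then there are combinations $E$ of eigenfields such that
$$Q_\kappa(E)\le0,\qquad\|E\|_{L^2(\Omega_{z_0+1})}=1,\qquad e^{-i\kappa\cdot x}E\perp\mathcal F\ \text{ in }L^2(\Omega_{z_0+1}).$$

On $O=\Omega\cap\{|x_3|>z_0\}$, write $E=e^{i\kappa\cdot x}\mathbf f(x_3)+E^\sharp$, where $E^\sharp$ contains the orders $n\ne0$. The two parts contribute separately to $Q_\kappa$. After integration by parts, the first contributes
$$\|\mathbf f'\|_O^2+O\big(|\kappa|\,|\mathbf f(\pm z_0)|^2\big)\ge\tfrac12\|\mathbf f'\|^2_O-C|\kappa|,$$
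where we used the trace inequality and the normalization.

For the second part, apply $Q(\chi E^\sharp)=\|\nabla(\chi E^\sharp)\|^2$ with the cutoff from Lemma 3.1. The horizontal frequencies of $E^\sharp$ are bounded away from zero, so $\|E^\sharp\|_O^2\le C(Q|_O(E^\sharp)+1)$. Combining these estimates,
$$Q|_{\Omega_{z_0}}(E)+Q|_O(E^\sharp)+\|\mathbf f'\|_O^2\le C|\kappa|.$$

By local compactness, a subsequence of $e^{-i\kappa\cdot x}E$ converges in $L^2_{\rm loc}$ to a periodic field $\mathbf F$. This field is curl free in $\mathbf R^3$, zero on $\Sigma$, and divergence free in $\Omega$. In each end it is a constant plus a harmonic $L^2$ field, hence bounded.

Thus $\mathbf F=\nabla(v+c\cdot x')$ with $v$ periodic and $c\in\mathbf C^2$. The potential is constant on a $\Lambda$-invariant component, so $c=0$ and $\mathbf F\in\mathcal F$. But $\mathbf F$ has norm one in $L^2(\Omega_{z_0+1})$ and is orthogonal to $\mathcal F$ there. This is a contradiction. $\square$

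For instance, a stack of $J$ disjoint connected perforated slabs carries exactly $J+1$ long surface waves.

## 4 Geometry (G2): total transmission and critical thickness

Let $U=(r^-)^{-1}r^+$. By (2.6),
$$R=\tfrac12r^-(U+I),\qquad T=\tfrac12r^-(U-I).\tag{4.1}$$
So total transmission occurs exactly when $-1$ is an eigenvalue of the unitary matrix $U$. We use $t$ from (2.7) as the frequency variable and rely on the following observation.

$(*)$ *Suppose that $U(t)$ is continuous on an interval and $-1$ is never an eigenvalue. Then the sum $\vartheta(t)$ of the arguments of its eigenvalues, taken in $(-\pi,\pi)$, is a continuous branch of $\arg\det U(t)$.*

### 4.1 Total transmission and field enhancement

**Theorem 4.1.** *Fix $\Lambda$, $D$, $s$ and $\ell\in(0,\infty)$. Let $g>0$ be an eigenvalue of exactly one of the matrices $\mathbb G^+_\ell$ and $\mathbb G^-_\ell$. Then, for every sufficiently small $\varepsilon$, there is a wavenumber*
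$$k_\varepsilon=k_R-\frac{k_R^3\,g^2}{2A^2}\,\varepsilon^6+o(\varepsilon^6)\tag{4.2}$$
*at which the scattering problem is uniquely solvable and total transmission occurs. The same holds if $h/\varepsilon$ merely tends to $\ell$. Such an eigenvalue $g$ exists in each of the following cases:*

*(a) $s=0$, and $\ell$ is arbitrary;*

*(b) $\mathcal N$ has one element, which is true for almost every $s$, and $\ell$ lies outside a discrete subset of $(0,\infty)$;*

*(c) $s$ is arbitrary, and $\ell$ is sufficiently small.*

**Proof.** Suppose $g$ is an eigenvalue of $\mathbb G^+$, of multiplicity $m$. The other case is symmetric. Choose $\eta\in(0,g)$ so small that $\mathcal I=[g-\eta,g+\eta]$ contains no other eigenvalue of either matrix. By Remark 2.1, $r^-=-I+O(\varepsilon^3)$ on $\mathcal I$, and $r^+=-I+O(\varepsilon^3)$ at its endpoints.

*Step 1: $Z^+$ is invertible on $\mathcal I$ for small $\varepsilon$.* Otherwise $Z^+\mathbf b=0$ for unit vectors $\mathbf b$ along a sequence $\varepsilon\to0$. By (2.13), $G_{01}\mathbf b=0$, and therefore $G_{11}\mathbf b=t\mathbf b$. In the limit we obtain a unit vector with $\mathbb K\mathbf b=0$ and $\mathbf b^*\mathbb G\mathbf b>0$.

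Put $\mathbf a=\sum c_nb_nd_n$ and $\sigma=\sum c_nb_n$. The condition $\mathbb K\mathbf b=0$ says that $M\mathbf a=P\sigma s$. By Lemma 2.3 and $|s|<1$,
$$\mathbf b^*\mathbb G\mathbf b=\mathbf a^*M\mathbf a-P|\sigma|^2=P|\sigma|^2\big(P\,s\cdot M^{-1}s-1\big)\le0,$$
which is a contradiction. By Lemma 2.4, the problem is uniquely solvable on $\mathcal I$, and $U$ is continuous there.

*Step 2: winding of the determinant.* The eigenvalues of $Z^+$ are nonzero and lie in the closed lower half-plane. The sum of their arguments, taken in $[-\pi,0]$, is thus a continuous branch of $\arg\det Z^+$.

At the endpoints of $\mathcal I$, the matrix $Z^+$ is close to the invertible Hermitian matrix $tI-\mathbb G^+$. The latter has $m$ more negative eigenvalues at the left endpoint than at the right. So $\arg\det Z^+$ increases by $m\pi+o(1)$ across $\mathcal I$. By (2.14), $\arg\det U$ changes by $-2m\pi+o(1)$.

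If $-1$ were never an eigenvalue of $U$, this change would be $o(1)$ by $(*)$, since $U=I+o(1)$ at both endpoints. Hence total transmission occurs at some $t\in\mathcal I$. Since $\eta$ is arbitrarily small, we may choose such points with $t\to g$. Then (2.7) gives (4.2).

*Step 3: existence of $g$.* Let $g^\pm_\ell>0$ be the largest eigenvalue of $\mathbb G_\ell^\pm$. It suffices to show that $g^+_\ell\ne g_\ell^-$.

In case (a), $c_n=1$ and $\mathcal N=-\mathcal N$. Let $\mathsf D$ be the matrix with rows $d_n^T$, and let $\mathbf 1=(1,\dots,1)^T$. Then $\mathbb G=\mathsf DM\mathsf D^T-P\mathbf 1\mathbf 1^T$ and $\mathsf D^T\mathbf 1=0$. So $g^\pm_\ell$ is the largest eigenvalue of $\mathsf DM^\pm_\ell\mathsf D^T$. The inequality $M^+_\ell>M^-_\ell$ gives $g^+_\ell>g^-_\ell$.

In case (c), let $|d|=1$. The Cauchy–Schwarz inequality and $\coth z\ge1/z$ give
$$|\langle w,d^\perp\cdot y\rangle|^2\le|D|\sum_j\mu_j^{-2}|\langle w,\psi_j\rangle|^2\le\tfrac12\ell|D|\,\mathfrak m^-_\ell(w).$$
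Thus $M_\ell^-\to0$ as $\ell\to0$. By Lemma 2.3, $P_\ell^-\to0$ as well, so $g_\ell^-\to0$. On the other hand, $\mathfrak m^+_\ell(w)\to\mathfrak m_0^+(w)$ for each $w$, and $P^+_\ell\le P_0^+$. Hence
$$\liminf_{\ell\to0}g^+_\ell\ge c_n^2\big(d_n\cdot M_0^+d_n-P_0^+\big)>0.$$

In case (b), the matrices $\mathbb G^\pm_\ell$ are scalars and are real analytic in $\ell>0$. Their difference is not identically zero by (c), so its zeros are isolated. Finally, the functions $k_n(s)$ are real analytic for $|s|<1$, and they are distinct because $\nabla k_n(0)=n$. So $\mathcal N$ has one element for almost every $s$. $\square$

**Corollary 4.2.** *Let $a$ be the tangential amplitude of a totally transmitted incident wave. Then, with the integral understood as a duality pairing,*
$$\frac1{|\varepsilon D|}\int_{\varepsilon D}E'(x',h/2)\,e^{-i\kappa\cdot x'}dx'=\frac{A}{\varepsilon^2|D|}\,a.$$

**Proof.** There is no reflected plane wave, so the zeroth Fourier coefficient of the trace equals $a$. The trace is supported in the apertures. $\square$

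### 4.2 The critical thickness

We now let $\ell$ grow as $\varepsilon\to0$, in one of two situations.

- **(S1)** $\mathcal N=\{n\}$, with $\Lambda$ and $D$ arbitrary. We put $d=d_n$.
- **(S2)** $s=0$, the lattice is square with axes $e_1,e_2$, and $D$ is invariant under the symmetry group of the square. We put $d=e_1$.

In (S2), the matrices $R$ and $T$ are multiples of the identity. Total transmission then means $R=0$.

Define
$$w_d=\mathfrak m_\infty^{-1}\mathbf m^*d,\qquad\Gamma(d)=\frac4{\mu_1}\sum_{j:\ \mu_j=\mu_1}|\langle w_d,\psi_j\rangle|^2,\qquad\mathbf q=\mathcal Y^{1/2}(M_\infty d-P_\infty s).$$
Lemma 2.3 gives $d\cdot(M_\infty d-P_\infty s)>0$, so $\mathbf q\ne0$. The number $\Gamma(d)$ measures the coupling of a uniform magnetic field to the least attenuated modes of the hole. Appendix A shows that $\Gamma(d)>0$ for every $d$ when $D$ is a disc or a square.

**Theorem 4.3.** *Assume (S1) or (S2), and $\Gamma(d)>0$. Set*
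$$\ell_c(\varepsilon)=\frac1{\mu_1}\ln\frac{A\,\Gamma(d)}{2k_R\,|\mathbf q|^2\,\varepsilon^3}.\tag{4.3}$$
*There is $\ell_0>0$, which is arbitrary in (S2), with the following properties.*

*(1) Let $\eta>0$. For all sufficiently small $\varepsilon$ and all $\ell\in[\ell_0,\ \ell_c-\eta]$, total transmission occurs at two or more wavenumbers in $(0,k_R)$.*

*(2) As $\varepsilon\to0$, uniformly for $\ell\ge\ell_0$,*
$$\sup_{0<k<k_R}\|T(k)\|^2=\operatorname{sech}^2\big(\mu_1\max\{\ell-\ell_c,0\}\big)+o(1).\tag{4.4}$$
*In particular, for small $\varepsilon$ and $\ell\ge\ell_c+\eta$, there is no total transmission below $k_R$.*

**Proof.** *Step 1: reduction to a scalar $Z$.* In (S1), $Z$ is already scalar. We put $c=c_n$ and $g_\infty=c^2(d\cdot M_\infty d-P_\infty)$.

In (S2), we have $\mathcal N=\{\pm k_Re_1,\pm k_Re_2\}$. The symmetry group acts on $\mathbf C^{\mathcal N}$ by permutations, and the matrices $G_{ab}$ are equivariant. Consider the vectors that are odd under reflection of $y_1$ and even under reflection of $y_2$. They form the line $\mathbf Ce_1$ in $\mathbf C^2$ and the line spanned by $(1,-1,0,0)/\sqrt2$ in $\mathbf C^{\mathcal N}$. It suffices to consider $\alpha=e_1$, so we restrict all matrices to these lines. The first formula in (2.14) remains valid there, and $L_1\to\sqrt2\,d\cdot\mathbf m$. We put $c=\sqrt2$ and $g_\infty=2\,d\cdot M_\infty d$.

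In both cases, if $\varepsilon\to0$, $\ell\to\infty$ and $t$ is bounded, then
$$G_{11}^\pm\to g_\infty>0,\qquad G_{01}^\pm\to c\,\mathbf q.\tag{4.5}$$

*Step 2: splitting of the even and odd resonances.* Only the hole distinguishes the two parities, so $B^--B^+=b^--b^+$. We have $\tau^-(z)-\tau^+(z)=2/\sinh(z\ell)$, and
$$\tilde\mu_j-\tilde\mu_1\ge\mu_j-\mu_1,\qquad\tilde\lambda_j-\tilde\mu_1\ge\lambda_1-\mu_1>0.$$
By (2.3) and (2.4), as $\varepsilon\to0$ and $\ell\to\infty$,
$$e^{\tilde\mu_1\ell}(B^--B^+)(u)\to\frac4{\mu_1}\sum_{\mu_j=\mu_1}|\langle w,\psi_j\rangle|^2$$
in the norm of forms. Insert this into the exact identity
$$G_{11}^+-G_{11}^-=L_1(B^+)^{-1}(B^--B^+)(B^-)^{-1}L_1^*.$$
The $W$-component of $(B^\pm)^{-1}L_1^*$ tends to $c\,w_d$. Therefore, uniformly for bounded $t$,
$$G_{11}^+-G_{11}^-=c^2\big(\Gamma(d)+o(1)\big)e^{-\tilde\mu_1\ell}.\tag{4.6}$$

The same computation for the limiting forms gives $e^{\mu_1\ell}(g_\ell^+-g_\ell^-)\to c^2\Gamma(d)$. Choose $\ell_0$ such that $g^+_\ell>g^-_\ell$ for all $\ell\ge\ell_0$. In (S2) any $\ell_0>0$ will do, by the proof of Theorem 4.1(a).

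*Step 3: reduction to sequences.* It suffices to prove both assertions along sequences $\varepsilon\to0$ for which $\ell\to\ell_*\in[\ell_0,\infty]$ and $\ell_c-\ell\to\sigma\in[-\infty,\infty]$. If $\ell_*<\infty$, then $g^\pm_{\ell_*}$ is the only positive eigenvalue of $\mathbb G^\pm_{\ell_*}$. Theorem 4.1, applied to each of these two distinct numbers, gives both assertions.

Let $\ell_*=\infty$. For $t$ outside $\mathcal I=[g_\infty/2,\ 3g_\infty/2]$, the scalars $Z^\pm$ are bounded away from zero, so $T=O(\varepsilon^3)$. It remains to study $\mathcal I$.

*Step 4: the line shape.* On $\mathcal I$, define the real continuous functions
$$z=\frac{t-\frac12(G_{11}^++G_{11}^-)}{\delta c^2|\mathbf q|^2},\qquad\rho=\frac{G_{11}^+-G_{11}^-}{2\delta c^2|\mathbf q|^2}.$$
By (4.3) and (4.6), $\rho=(1+o(1))e^{\mu_1\ell_c-\tilde\mu_1\ell}$. The exponent equals $\tilde\mu_1(\ell_c-\ell)+O(\varepsilon^2|\ln\varepsilon|)$. Hence $\rho\to e^{\mu_1\sigma}\in[0,\infty]$ uniformly on $\mathcal I$.

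Put $\zeta^\pm=z\mp\rho-i$. By (4.5),
$$Z^\pm=\delta c^2|\mathbf q|^2\big(\zeta^\pm+o(1)\big).$$
In particular $Z^\pm\ne0$, since $|\zeta^\pm|\ge1$. Let $\Pi$ be the orthogonal projection onto $\mathbf C\mathbf q$. Formula (2.14) and $1+2i/\zeta^\pm=\overline{\zeta^\pm}/\zeta^\pm$ give
$$-r^\pm=I-\Pi+\frac{\overline{\zeta^\pm}}{\zeta^\pm}\,\Pi+o(1).$$
Consequently, uniformly on $\mathcal I$,
$$U=I-\Pi+e^{i\Theta}\Pi+o(1),\qquad\Theta=2\big[\arctan(z+\rho)-\arctan(z-\rho)\big].\tag{4.7}$$

Both numbers $z\pm\rho$ tend to $-\infty$ at the left endpoint of $\mathcal I$ and to $+\infty$ at the right endpoint. So $\Theta=o(1)$ at the endpoints, and $z(t_0)=0$ at some interior point $t_0$. Moreover $0<\Theta\le4\arctan\rho$, with equality at $t_0$.

By (4.1) and (4.7), $\|T\|=\sin(\Theta/2)+o(1)$. If $\sigma\le0$, its supremum tends to
$$\sin\big(2\arctan e^{\mu_1\sigma}\big)=\operatorname{sech}(\mu_1\sigma).$$
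If $\sigma>0$, then $\Theta$ passes through $\pi$, and the supremum tends to $1$. This proves (2).

*Step 5: exact total transmission.* Let $\sigma>0$. Then $\Theta(t_0)$ has a limit in $(\pi,2\pi]$. By (4.7), $-1$ is not an eigenvalue of $U(t_0)$ for small $\varepsilon$.

Suppose that $-1$ is not an eigenvalue anywhere between $t_0$ and one of the endpoints. We have $\det U=e^{i\Theta}+o(1)$, and both $\vartheta$ and $\Theta$ are $o(1)$ at that endpoint. So $(*)$ gives $\vartheta(t_0)=\Theta(t_0)+o(1)$. By (4.7), however, at most one eigenvalue of $U$ is not close to $1$. Hence $|\vartheta(t_0)|\le\pi+o(1)$, a contradiction. Total transmission therefore occurs on each side of $t_0$, which proves (1). $\square$

**Remark 4.1.** Formula (4.7) gives the line shape
$$\|T\|^2=\frac{4\rho^2}{4\rho^2+(z^2+1-\rho^2)^2}+o(1).$$
The two peaks merge at $\rho=1$, where the splitting caused by tunneling through the holes balances the radiative width. This justifies the picture of [22] for perfect conductors. For circular holes of radius $\varepsilon$, one has $\mu_1\approx1.841$, so $h_c=\varepsilon\ell_c\approx1.63\,\varepsilon\ln(1/\varepsilon)$ to leading order.

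## 5 Conclusion

Every non-flat doubly periodic perfect conductor binds electromagnetic surface waves, and neither a resonant cavity nor a homogenization limit is needed for this. Arbitrarily small holes transmit all of the incident energy at suitable frequencies just below the first Rayleigh anomaly. In the setting of Theorem 4.3, they do so up to a sharp thickness of order $\varepsilon\ln(1/\varepsilon)$. Both results rest on trial fields built from an electrostatic potential, in Theorem 3.3 and in Lemma 2.3.

We have not decided whether the exceptional thicknesses in Theorem 4.1(b) actually occur. Nor have we determined the critical thickness when $\Gamma(d)=0$, or when several orders graze outside the situation (S2). Metals of finite conductivity are not covered. There absorption destroys the unitarity used in Section 4.

## Appendix A. Positivity of the coupling constant

**Lemma A.1.** *Suppose that $D$ is symmetric under $y_2\mapsto-y_2$, and that some Neumann eigenfunction $\psi$ with eigenvalue $\mu_1^2$ is odd in $y_2$. Then $\Gamma(e_1)>0$.*

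**Proof.** Take $\psi$ real. The function $\operatorname{sgn}(y_2)|\psi|$ has mean zero and the same Rayleigh quotient as $\psi$, so it is also an eigenfunction. We may thus assume that $y_2\psi\ge0$.

By uniqueness, $w=w_{e_1}$ is real and odd in $y_2$. On the half-space $\{z>0\}$ joined to the cylinder $D\times(-\infty,0]$, define
$$V=y_2-\frac1{2\pi}\Big\langle w,\big(|y-\cdot|^2+z^2\big)^{-1/2}\Big\rangle\quad(z>0),\qquad V=\sum_j\frac{\langle w,\psi_j\rangle}{\mu_j}\psi_j(y)e^{\mu_jz}\quad(z<0).$$
Both pieces are harmonic and satisfy $\partial_zV=w$ at $z=0$. The equation $\mathfrak m_\infty w=\mathbf m^*e_1$ says that their traces on $D$ differ by a constant, and this constant is zero by oddness. So $V$ is a weak solution of the homogeneous Neumann problem. It is odd in $y_2$, it belongs to $H^1$ in the cylinder, and $V-y_2\to0$ at infinity in the half-space.

For $\eta>0$, the function $\max(-V-\eta,0)\,\mathbf 1_{\{y_2>0\}}$ is in $H^1$, and its support in the half-space is bounded. Testing the equation with it shows that it vanishes. Hence $V\ge0$ on the connected set where $y_2>0$, and $V>0$ there by the strong maximum principle. It follows that
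$$\mu_1^{-1}e^{-\mu_1}\langle w,\psi\rangle=\int_DV(y,-1)\psi(y)\,dy>0.\qquad\square$$

The lemma applies to the disc, with $\psi=J_1(\mu_1|y|)\,y_2/|y|$, and to the square $(-1,1)^2$, with $\psi=\sin(\pi y_2/2)$. In both cases the quadratic form $\Gamma$ is invariant under rotation by $\pi/2$. It is therefore a positive multiple of $|d|^2$.
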